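\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{situation}[equation]{}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[Kloosterman sums]{Kloosterman sums and the discrete Radon transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the cost of computing the Kloosterman sums \(S(m,n;c)\) for all
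moduli \(c\le X\). The standard methods treat one modulus at a time and take
time \(X^{2+o(1)}\). We give a deterministic algorithm that takes time
\(X^{3/2}(\log X)^{O(1)}\) and returns the sums for all \(|m|\le\sqrt X\) at
once, so that the average time per sum is polynomial in \(\log X\). For a
single pair \((m,n)\) we obtain the same running time in quasi-linear space.
This applies in particular to the angles in Katz's horizontal Sato--Tate
conjecture.
\end{abstract}

\maketitle

\section{Introduction}

The Kloosterman sum with arguments \(m,n\in\Z\) and modulus \(c\ge1\) is the
real number
\[
  S(m,n;c)=\sum_{d\in(\Z/c\Z)^{\times}}e\Bigl(\frac{md+n\bar d}{c}\Bigr),
  \qquad e(t)=\exp(2\pi\ii t),\quad d\bar d\equiv1\pmod c .
\]
These sums go back to Kloosterman's work on quaternary quadratic
forms~\cite{Klo26}, and they are a basic tool in the circle method and in the
theory of automorphic forms. Their distribution as \(m\) varies modulo a large
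prime is known~\cite{Kat88}. Their distribution when \(m,n\) are fixed and the
prime varies is the subject of a conjecture of Katz~\cite{Kat80}.

This note concerns the corresponding computational problem. For a fixed
modulus, one fast Fourier transform gives the sums for all residues \(m\), at
a cost per sum that is polynomial in \(\log c\). One would like to share work
between \emph{different} moduli as well. For point counts of varieties modulo
primes, this is achieved by Harvey's average polynomial time
algorithms~\cite{Har14,Har15}. For Kloosterman sums the standard methods start
afresh at each modulus, and reaching all primes up to \(X\) takes time
\(X^{2+o(1)}\), even when \(m=n=1\).

We show that the work can be shared. At a fixed precision, the simplest case of
our result is the following.

\begin{theorem*}
There is a deterministic algorithm that computes all the sums
\[
  S(m,1;c),\qquad 1\le c\le X,\quad |m|\le\sqrt X,
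\]
in time \(X^{3/2}(\log X)^{O(1)}\). The sums \(S(1,1;c)\), \(c\le X\), can be
computed within the same time bound in space \(X(\log X)^{O(1)}\).
\end{theorem*}

The first table has about \(2X^{3/2}\) entries, so its running time is optimal
up to logarithmic factors. As an application, the Kloosterman angles at all
primes \(p\le X\) can be computed at an average cost of \(X^{1/2+o(1)}\) per
prime. See Corollary~\ref{cor:angles}.

The result has two limits. It does not speed up the computation of one sum to
one modulus. It also reaches polynomial time per sum only when about \(\sqrt X\)
or more values of \(m\) are wanted. For a single \(m\) it lowers the exponent
from \(2\) to \(3/2\), and we do not know whether the exponent \(1\) is possible.

The method is to cut the continued fraction of \(d/c\) in two. Each half is
recorded by a vector in \(\Z^2\), and \(c\) is the inner product of the two
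vectors. The first vector nearly determines \(d/c\), and the second nearly
determines \(\bar d/c\). Kloosterman sums to different moduli are therefore
assembled from sums of the \emph{same} planar arrays along different lines, and
all these line sums can be read from the Fourier transforms of the arrays.

Section~\ref{sec:statement} gives the full statement, Theorem~\ref{thm:main},
compares it with earlier work, and derives the application.
Section~\ref{sec:cut} proves the identity on which both algorithms rest.
Section~\ref{sec:fourier} recalls what we need about Fourier transforms, and
Section~\ref{sec:lines} applies it to sums along lines.
Section~\ref{sec:lemma} contains the lemma that saves space. The pieces are
assembled in Section~\ref{sec:proof}.

\section{Tables of Kloosterman sums}
\label{sec:statement}

We fix the model of computation in Situation~\ref{sit:model} and then state
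the theorem.

\begin{situation}\label{sit:model}
Let \(X\ge16\) and \(N\ge1\) be integers, and put
\(L=N+\lceil\log_2X\rceil\).
\begin{enumerate}
\item Algorithms are deterministic. Time is counted in bit operations on a
  random access machine, and space is counted in bits.
\item We write \(\Ot(T)\) for \(T\cdot L^{O(1)}\). All implied constants are
  absolute and effective.
\item Complex numbers are stored in fixed point with \(O(L)\) bits. Arithmetic
  on them, the evaluation of \(e(t)\), and the extended Euclidean algorithm on
  \(O(L)\)-bit integers each take time \(\Ot(1)\).
\item In the lemmas, to \emph{compute} a number means to find it within
  \(2^{-\kappa L}\), for any prescribed constant \(\kappa\), from inputs given
  to \(O(L)\) bits. Each step of our algorithms is a linear or bilinear map of
  norm \(2^{O(L)}\), applied to vectors of norm \(2^{O(L)}\), and only boundedly
  many steps are composed. Hence a large enough constant \(\kappa\) at each
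  step makes the total rounding error smaller than \(2^{-N-1}\).
\end{enumerate}
\end{situation}

\begin{theorem}\label{thm:main}
In Situation~\ref{sit:model}, the following hold.
\begin{enumerate}
\item Let \(M\) and \(n\) be integers with \(\sqrt X\le M\le X\) and
  \(|n|\le X\). The sums
  \[
    S(m,n;c),\qquad 1\le c\le X,\quad |m|\le M,
  \]
  can all be computed, with error at most \(2^{-N}\), in time \(\Ot(XM)\).
\item Let \(m\) and \(n\) be integers with \(|m|,|n|\le X^{3/4}\). The sums
  \(S(m,n;c)\), \(1\le c\le X\), can all be computed, with error at most
  \(2^{-N}\), in time \(\Ot(X^{3/2})\) and space \(\Ot(X)\).
\end{enumerate}
\end{theorem}

For \(M=X\), part (1) is the classical bound, obtained from one Fourier
transform for each modulus. That method costs the same when \(M\) is smaller.
Twisted multiplicativity and the explicit formulas for prime powers help with
composite moduli, but not with primes. We know of no published classical
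algorithm that computes \(S(1,1;p)\) for all primes \(p\le X\) in time
\(X^{2-\delta}\) with \(\delta>0\). Tables of this kind were used by
Booker~\cite{Boo00} to test whether Kloosterman sums are Fourier coefficients of
an automorphic form.

Harvey's method computes integers modulo powers of \(p\) and recovers them from
a bound on their size. It does not apply directly here, because \(S(1,1;p)\)
lies in a cyclotomic field whose degree grows with \(p\), and we want its value
under one complex embedding. The efficient approximation of a single
Kloosterman sum is an open problem even on a quantum computer;
see~\cite{CvD10}. Bruin~\cite{Bru18} gave a quantum algorithm for one sum modulo
\(p\) whose running time is quasi-linear in \(\sqrt p\). On average over \(p\),
Theorem~\ref{thm:main} attains that exponent classically.

Our ingredients have separate histories. The correspondence between cut
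continued fractions and representations \(c=x_1y_1+x_2y_2\) is due to
Heilbronn~\cite{Hei69}. Bourgain and Kontorovich~\cite{BK14} used the same
bilinear structure to estimate exponential sums over denominators. The link
between line sums and Fourier transforms is the projection-slice
theorem~\cite{Bra56}, which has a version over prime fields~\cite{MF93}. The
idea of amortizing many evaluations through one Fourier transform is familiar
from Odlyzko and Sch\"onhage~\cite{OS88}. What we add is a choice of cut that
counts each residue once and separates the variables, together with the two
algorithms that result.

\subsection*{An application}
By Weil's bound~\cite{Wei48}, for each prime \(p\) there is a unique
\(\theta_p\in[0,\pi]\) with \(S(1,1;p)=2\sqrt p\cos\theta_p\). Katz's conjecture
is that these angles are equidistributed for the measure
\(\frac2\pi\sin^2\theta\,d\theta\).

\begin{corollary}[Kloosterman angles]\label{cor:angles}
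The angles \(\theta_p\), for all primes \(p\le X\), can be computed with error
at most \(2^{-N}\) in time \(\Ot(X^{3/2})\) and space \(\Ot(X)\).
\end{corollary}

\begin{proof}
Find the primes by a sieve. Theorem~\ref{thm:main}(2), at precision
\(2N+O(1)\), gives approximations in \([-1,1]\) to the numbers \(\cos\theta_p\)
with error at most \(2^{-2N-6}\). Now use the inequality
\(|\arccos s-\arccos t|\le3|s-t|^{1/2}\).
\end{proof}

\section{Cutting a continued fraction}
\label{sec:cut}

Here we write \(S(m,n;c)\) as a short combination of sums over the solutions of
\(x\cdot y=c\), where \(x\cdot y=x_1y_1+x_2y_2\). In each of these sums the
summand is a function of \(x\) times a function of \(y\), and neither function
depends on \(c\).

\begin{situation}\label{sit:cut}
Fix rational numbers \(C\) and \(\lambda\) with \(1\le\lambda\le C/4\).
\begin{itemize}
\item The letter \(c\) denotes an integer with \(C/2<c\le C\). In particular
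  \(c\ge3\).
\item For an integer \(t\ge1\), let \(\langle t\rangle\) be the largest power of
  two not exceeding \(t\). Put \(\langle0\rangle=0\).
\item Let \(\cP\) be the set of coprime pairs of integers \((t_1,t_2)\) with
  \(t_1>t_2\ge0\). For such a pair, \(\bar t_2\) is the inverse of \(t_2\)
  modulo \(t_1\), taken in \([0,t_1)\). The only pair with \(t_2=0\) is
  \((1,0)\), and there \(\bar t_2=0\).
\end{itemize}
\end{situation}

\begin{definition}
A \emph{cut} of \(c\) is a pair \((x,y)\in\cP\times\cP\) such that
\[
  x\cdot y=c,\qquad y_1>\lambda\langle x_2\rangle,\qquad
  y_2\le\lambda\langle x_1\rangle .
\]
\end{definition}

\begin{lemma}\label{lem:bijection}
The cuts of \(c\) are in bijection with the integers \(d\) that are prime to
\(c\) and satisfy \(0<d<c/2\). If \((x,y)\) corresponds to \(d\), there is a
sign \(\varepsilon\) such that
\begin{equation}\label{eq:phases}
  \frac dc\equiv\varepsilon\Bigl(-\frac{\bar x_2}{x_1}+\frac{y_2}{cx_1}\Bigr),
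  \qquad
  \frac{\bar d}c\equiv\varepsilon\Bigl(\frac{\bar y_2}{y_1}-\frac{x_2}{cy_1}\Bigr)
  \pmod 1 .
\end{equation}
\end{lemma}

\begin{proof}
Every rational number greater than \(1\) has a unique continued fraction
expansion whose last entry is at least \(2\). We always use this expansion.
Given \(d\), write \(c/d=[a_1;a_2,\dots,a_k]\). Since \(d<c/2\), we also have
\(a_1\ge2\). Put \((p_{-1},q_{-1},r_{-1})=(1,0,c)\) and
\((p_0,q_0,r_0)=(0,1,d)\), and for \(1\le i\le k\) put
\[
  p_i=a_ip_{i-1}+p_{i-2},\qquad q_i=a_iq_{i-1}+q_{i-2},\qquad
  r_i=r_{i-2}-a_ir_{i-1}.
\]
The \(q_i\) increase strictly. The \(r_i\) are the remainders in Euclid's
algorithm, so they decrease strictly to \(r_{k-1}=1\) and \(r_k=0\). By
induction, for \(0\le i\le k\),
\begin{equation}\label{eq:euclid}
\begin{gathered}
  q_ir_{i-1}+q_{i-1}r_i=c,\qquad p_iq_{i-1}-p_{i-1}q_i=(-1)^{i+1},\\
  q_id-p_ic=(-1)^ir_i,
\end{gathered}
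\end{equation}
and the last identity also holds for \(i=-1\).

The quantity \(\lambda\langle q_i\rangle-r_i\) is strictly increasing in \(i\).
It is negative at \(i=-1\) and positive at \(i=k\). Hence there is exactly one
\(i\in\{0,\dots,k\}\) for which
\[
  x=(q_i,q_{i-1}),\qquad y=(r_{i-1},r_i)
\]
is a cut. We assign this cut to \(d\).

Every cut has \(y_2\ne0\). Otherwise \(y=(1,0)\), the inequality
\(1>\lambda\langle x_2\rangle\) forces \(x=(1,0)\), and then \(c=1\). So the cut
assigned to \(d\) has \(i<k\) and \(y_1/y_2=[a_{i+1};\dots,a_k]\). Moreover,
either \(i=0\) and \(x=(1,0)\), or \(i\ge1\) and \(x_1/x_2=[a_i;\dots,a_1]\).
These expansions end in an entry at least \(2\). Thus the cut determines all the
\(a_j\), and the assignment is injective.

Conversely, let \((x,y)\) be a cut. Define \(i\) and \(a_1,\dots,a_k\) by the
expansions just written, with \(i=0\) if \(x=(1,0)\). If \(i\ge1\), then
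\(a_1\ge2\) by construction. If \(i=0\), then \(y_1=c\) and
\(y_2\le\lambda\le C/4<c/2\), so again \(a_1\ge2\). Write
\([a_1;\dots,a_k]=c'/d\) in lowest terms. For this fraction we have
\((q_i,q_{i-1})=x\) and \((r_{i-1},r_i)=y\). The first identity
in~\eqref{eq:euclid} gives \(c'=c\). Since \(a_1\ge2\) and \(c\ge3\), we have
\(d<c/2\). This proves surjectivity.

It remains to check~\eqref{eq:phases}, with \(\varepsilon=(-1)^i\). By
\eqref{eq:euclid},
\[
  \frac dc=\frac{p_i}{x_1}+\varepsilon\frac{y_2}{cx_1},
  \qquad p_ix_2\equiv-\varepsilon\pmod{x_1},
\]
which gives the first congruence. The last identity in~\eqref{eq:euclid}, at
\(i\) and at \(i-1\), gives \(\bar dy_2\equiv\varepsilon x_1\) and
\(\bar dy_1\equiv-\varepsilon x_2\) modulo \(c\). Write \(\bar y_2y_2-ty_1=1\).
Then
\[
  \bar d\equiv\varepsilon(\bar y_2x_1+tx_2)\pmod c,
  \qquad y_1(\bar y_2x_1+tx_2)=\bar y_2c-x_2 .
\]
Dividing by \(cy_1\) gives the second congruence.
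\end{proof}

\begin{example}
Take \(C=c=13\) and \(\lambda=1\). The six cuts are
\[
\begin{array}{c|cccccc}
  d & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
  x & (1,0) & (6,1) & (4,1) & (3,1) & (3,2) & (2,1)\\
  y & (13,1) & (2,1) & (3,1) & (4,1) & (3,2) & (6,1)
\end{array}
\]
For \(d=5\) we have \(\bar d=8\) and \(\varepsilon=1\), and~\eqref{eq:phases}
reads \(\frac5{13}\equiv-\frac23+\frac2{39}\) and
\(\frac8{13}\equiv\frac23-\frac2{39}\).
\end{example}

The inequalities defining a cut involve \(x\) only through
\(\langle x_1\rangle\) and \(\langle x_2\rangle\). We group the cuts accordingly.

\begin{situation}\label{sit:classes}
A \emph{class} is either the pair \(\alpha=(1,0)\), or a pair \(\alpha=(A,A')\)
of powers of two with \(A\ge A'\ge1\) and \(\lambda AA'<C\). There are
\(O(\log^2C)\) classes. For a class \(\alpha=(A,A')\), put
\begin{align*}
  \cX_\alpha&=\{x\in\cP:\ \langle x_1\rangle=A,\ \langle x_2\rangle=A'\},\\
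  B_\alpha&=\Z^2\cap\bigl([0,C/A]\times[0,\lambda A]\bigr),\\
  \cY_\alpha&=\{y\in\cP\cap B_\alpha:\ y_1>\lambda A'\}.
\end{align*}
On \(\cX_\alpha\) and \(\cY_\alpha\) define
\[
  u(x)=\frac A{x_1},\quad u'(x)=\frac{x_2}{2A'},\qquad
  v(y)=\frac{y_2}{\lambda A},\quad v'(y)=\frac{\lambda A'}{y_1},
\]
where \(u'=0\) if \(A'=0\). These four functions take values in \([0,1]\). For
\(j,k\ge0\), with the convention \(0^0=1\), put
\[
  f_{\alpha jk}(x)=u(x)^ju'(x)^k,\qquad
  g_{\alpha jk}(y)=e\Bigl(\frac{n\bar y_2}{y_1}\Bigr)v(y)^jv'(y)^k .
\]
We extend \(g_{\alpha jk}\) by zero from \(\cY_\alpha\) to \(B_\alpha\).
\end{situation}

\begin{lemma}\label{lem:sizes}
The set of cuts of \(c\) is the disjoint union, over the classes \(\alpha\), of
the sets \(\{(x,y)\in\cX_\alpha\times\cY_\alpha: x\cdot y=c\}\). For every class,
\[
  \#\cX_\alpha\le C/\lambda,\qquad \#B_\alpha\le4\lambda C,\qquad
  0\le x\cdot y<4C\quad\text{on }\cX_\alpha\times B_\alpha .
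\]
\end{lemma}

\begin{proof}
Let \((x,y)\) be a cut, and put \(A=\langle x_1\rangle\) and
\(A'=\langle x_2\rangle\). Since \(x_1y_1\le c\), we have
\(\lambda A'<y_1\le C/A\). So \(\alpha=(A,A')\) is a class and
\(y\in\cY_\alpha\). The reverse inclusion is immediate from the definitions.

We have \(\#\cX_\alpha\le\max(1,AA')\le C/\lambda\). Both \(C/A\) and
\(\lambda A\) are at least \(1\), so
\(\#B_\alpha\le(C/A+1)(\lambda A+1)\le4\lambda C\). Finally \(x_1y_1<2C\) and
\(x_2y_2\le2\lambda AA'<2C\).
\end{proof}

\begin{lemma}\label{lem:expansion}
Assume that \(|m|\le C/\lambda\) and \(|n|\le\lambda C\), and let \(J\ge137\).
Put
\begin{gather*}
  w_{jk}(m,c)=\frac1{j!\,k!}\Bigl(\frac{2\pi\ii m\lambda}{c}\Bigr)^j
     \Bigl(-\frac{4\pi\ii n}{\lambda c}\Bigr)^k,\\
  H_{\alpha jk}(m,c)=\sum_{x\in\cX_\alpha}
     e\Bigl(-\frac{m\bar x_2}{x_1}\Bigr)f_{\alpha jk}(x)
     \sum_{\substack{y\in B_\alpha\\ x\cdot y=c}}g_{\alpha jk}(y).
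\end{gather*}
Then \(|w_{jk}(m,c)|\le\exp(12\pi)\), and for \(C/2<c\le C\) we have
\begin{equation}\label{eq:expansion}
  \Bigl|S(m,n;c)-2\operatorname{Re}\sum_\alpha\sum_{0\le j,k<J}
     w_{jk}(m,c)H_{\alpha jk}(m,c)\Bigr|\le3C\,2^{-J}.
\end{equation}
\end{lemma}

\begin{proof}
The terms \(d\) and \(c-d\) of the Kloosterman sum are complex conjugates. When
we pair them, the sign \(\varepsilon\) of Lemma~\ref{lem:bijection} drops out,
and we obtain
\[
  S(m,n;c)=2\operatorname{Re}\sum_{\text{cuts }(x,y)}
  e\Bigl(-\frac{m\bar x_2}{x_1}\Bigr)e\Bigl(\frac{n\bar y_2}{y_1}\Bigr)
  e\Bigl(\frac{my_2}{cx_1}\Bigr)e\Bigl(-\frac{nx_2}{cy_1}\Bigr).
\]
Split this sum into classes by Lemma~\ref{lem:sizes}. Within a class,
\[
  \frac{my_2}{cx_1}=\frac{m\lambda}{c}\,u(x)v(y),\qquad
  \frac{nx_2}{cy_1}=\frac{2n}{\lambda c}\,u'(x)v'(y).
\]
The hypotheses give \(|m\lambda/c|\le2\) and \(|2n/(\lambda c)|\le4\), from which
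the bound on \(w_{jk}\) follows. For real \(t\) with \(|t|\le4\),
\[
  \Bigl|e(t)-\sum_{j<J}\frac{(2\pi\ii t)^j}{j!}\Bigr|
  \le\frac{(8\pi)^J}{J!}\le2^{-J},
\]
since \(J\ge137>16\pi\exp(1)\). Replace the last two exponentials by these Taylor
polynomials. This changes each term by at most \(3\cdot2^{-J}\), and there are
fewer than \(C/2\) terms. Expanding the product gives~\eqref{eq:expansion}.
\end{proof}

\section{Fourier transforms}
\label{sec:fourier}

We use the following standard facts. All lengths are \(2^{O(L)}\), and all
entries have \(O(L)\) bits.
\begin{itemize}
\item A discrete Fourier transform of any length \(G\) can be computed in time
  \(\Ot(G)\)~\cite{Blu70}. Hence so can a cyclic correlation of length \(G\).
  A transform on \(\Z/G_1\Z\times\Z/G_2\Z\) takes time \(\Ot(G_1G_2)\).
\item For \(K=O(L)\), polynomials of degree at most \(G\) over \(\Z/2^K\Z\) can
  be multiplied, and divided with remainder by monic polynomials, in time
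  \(\Ot(G)\)~\cite[Chapters~8--9]{vzGG}.
\end{itemize}

We also need Fourier transforms at points that do not form a grid. The next
lemma is known; see~\cite{DR93}. We include the proof by Taylor expansion, as
in~\cite{AD96}, to make the dependence on the precision clear.

\begin{lemma}\label{lem:nufft}
Let \(s\in\{1,2\}\), let \(B\subset\Z^s\) be a product of intervals, and let
\(\eta_1,\dots,\eta_R\in\mathbb{Q}^s\). Assume that all coordinates have \(O(L)\)
bits. Then the matrix \(\bigl(e(\eta_\nu\cdot y)\bigr)_{\nu\le R,\,y\in B}\), or
its transpose, can be applied to a vector in time \(\Ot(R+\#B)\).
\end{lemma}

\begin{proof}
Translating \(B\) multiplies the matrix by a diagonal matrix, so we may assume
\(B=\prod_{h=1}^s\{0,\dots,G_h-1\}\). Write
\(\eta_{\nu h}=(t_{\nu h}+\delta_{\nu h})/G_h\) with \(t_{\nu h}\in\Z\) and
\(|\delta_{\nu h}|\le\frac12\). Then
\[
  e(\eta_\nu\cdot y)=\prod_{h=1}^s\ \sum_{j\ge0}
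  \frac{(2\pi\ii\delta_{\nu h})^j}{j!}\;
  e\Bigl(\frac{t_{\nu h}y_h}{G_h}\Bigr)\Bigl(\frac{y_h}{G_h}\Bigr)^j .
\]
Truncating each series after \(J'\) terms changes it by at most
\(\pi^{J'}/J'!\), so \(J'=O(L)\) terms suffice. The truncated matrix is a sum of
\(O(L^s)\) products \(D_1EFD_2\). Here \(D_1\) and \(D_2\) are diagonal with
bounded entries, \(F\) is the Fourier transform on \(\prod_h\Z/G_h\Z\), and \(E\)
has a single entry \(1\) in each row and zeros elsewhere. Each factor, and its
transpose, can be applied in time \(\Ot(R+\#B)\).
\end{proof}

\section{Sums along lines}
\label{sec:lines}

The inner sum in \(H_{\alpha jk}\) runs over the lattice points of a line. We
compute these sums for all the lines at once.

\begin{definition}
Let \(g\) be a function on a finite set \(B\subset\Z^2\). Its \emph{discrete
Radon transform} and its Fourier transform are
\[
  \mathcal{R}g(x,c)=\sum_{y\in B,\ x\cdot y=c}g(y),\qquad
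  \widehat g(\eta)=\sum_{y\in B}g(y)e(\eta\cdot y).
\]
\end{definition}

\begin{lemma}\label{lem:radon}
Let \(B\subset\Z^2\) be a product of intervals, let \(\cX\subset\Z^2\) be finite,
and let \(G\) be an integer such that \(0\le x\cdot y<G\) on \(\cX\times B\).
Assume that \(G\) and all coordinates have \(O(L)\) bits, and that \(|g|\le1\).
Then the numbers \(\mathcal{R}g(x,c)\), for \(x\in\cX\) and \(0\le c<G\), can be
computed in time \(\Ot(\#B+G\cdot\#\cX)\).
\end{lemma}

\begin{proof}
For \(0\le c<G\), the equation \(x\cdot y=c\) is equivalent to the congruence
\(x\cdot y\equiv c\pmod G\). By orthogonality of characters,
\[
  \mathcal{R}g(x,c)=\frac1G\sum_{t=0}^{G-1}
  e\Bigl(-\frac{tc}G\Bigr)\,\widehat g\Bigl(\frac{tx}G\Bigr).
\]
One application of Lemma~\ref{lem:nufft} evaluates \(\widehat g\) at all the
\(G\cdot\#\cX\) points \(tx/G\). One Fourier transform of length \(G\) for each
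\(x\) then finishes the computation.
\end{proof}

\section{A lemma on inner products}
\label{sec:lemma}

For part (2) of Theorem~\ref{thm:main} we cannot afford to store the Radon
transform. Instead we sum over \(x\) and \(y\) together, working modulo small
primes, and use the Chinese remainder theorem for polynomials.

\begin{lemma}\label{lem:inner}
Let \(D\ge2\) be an integer, and let \(\cX,\cY\subset\Z^2\) be sets of at most
\(D\) points each, such that \(0\le x\cdot y<D\) on \(\cX\times\cY\). Assume that
\(D\) and all coordinates have \(O(L)\) bits. Let \(f\) and \(g\) be complex
functions on \(\cX\) and \(\cY\), bounded by \(1\). Then the numbers
\[
  h(c)=\sum_{x\cdot y=c}f(x)g(y),\qquad 0\le c<D,
\]
can be computed in time \(\Ot(D^{3/2})\) and space \(\Ot(D)\).
\end{lemma}

\begin{proof}
Round \(f\) and \(g\) to \(O(L)\) bits, clear denominators, and separate real and
imaginary parts. This reduces the problem to computing \(h\) exactly when \(f\)
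and \(g\) take integer values of \(O(L)\) bits. Thus we want the polynomial
\[
  P(T)=\sum_{x,y}f(x)g(y)\,T^{x\cdot y}\in\Z[T].
\]
Its degree is less than \(D\), and its coefficients are less than \(2^{K-1}\) in
absolute value for some \(K=O(L)\).

Let \(\rho\) be the least integer such that
\(\sum_{\ell\le\rho}(\ell-1)\ge D\), where \(\ell\) runs over primes. By
Chebyshev's estimates, \(\rho=O(\sqrt{D\log D})\).

\emph{Reduction modulo \(T^\ell-1\).}
Fix a prime \(\ell\le\rho\) and put \(\zeta=e(1/\ell)\). Let \(f_\ell\) and
\(g_\ell\) be the functions on \(\F_\ell^2\) obtained by summing \(f\) and \(g\)
over residue classes. One Fourier transform gives
\(\widehat g_\ell(\xi)=\sum_yg_\ell(y)\zeta^{\xi\cdot y}\) for all
\(\xi\in\F_\ell^2\), and
\[
  P(\zeta^t)=\sum_{x\in\F_\ell^2}f_\ell(x)\,\widehat g_\ell(tx).
\]
The value \(P(1)\) is computed directly. For the others we reindex by a primitive
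root \(\gamma\) modulo \(\ell\), as in Rader's algorithm~\cite{Rad68}. Such a root
is found by search in time \(\Ot(\ell^2)\). Let \(z\) run over generators of the
\(\ell+1\) lines through the origin of \(\F_\ell^2\), one for each line. Then
\[
  P(\zeta^{\gamma^b})=f_\ell(0)\widehat g_\ell(0)
  +\sum_z\ \sum_{a\bmod(\ell-1)}f_\ell(\gamma^az)\,\widehat g_\ell(\gamma^{a+b}z).
\]
For each \(z\), the inner sum is a cyclic correlation of length \(\ell-1\) as a
function of \(b\). So we obtain all the values \(P(\zeta^t)\) in time
\(\Ot(D+\ell^2)=\Ot(D)\). An inverse Fourier transform, followed by rounding to
integers, gives \(P\bmod(T^\ell-1)\) exactly.

\emph{Reconstruction.}
Put \(\Phi_\ell=1+T+\dots+T^{\ell-1}\). For a prime \(\ell'<\ell\), choose \(s\)
with \(0<s<\ell\) and \(s\ell'\equiv1\pmod\ell\). In \(\Z[T]\) we have
\begin{equation}\label{eq:inverse}
  \Phi_{\ell'}\cdot\sum_{i=0}^{s-1}T^{i\ell'}=1+T+\dots+T^{s\ell'-1}
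  \equiv1\pmod{\Phi_\ell}.
\end{equation}
Work in \((\Z/2^K\Z)[T]\), and take the primes \(\ell\le\rho\) in increasing
order. Before treating \(\ell\), we hold \(Q=\prod_{\ell'<\ell}\Phi_{\ell'}\) and
the remainder \(P_0\) of \(P\) modulo \(Q\). Initially \(Q=1\) and \(P_0=0\).

By~\eqref{eq:inverse}, an inverse \(U\) of \(Q\) modulo \(\Phi_\ell\) is a product
of fewer than \(\rho\) explicit polynomials. We reduce their exponents modulo
\(\ell\) and multiply them modulo \(T^\ell-1\), in time \(\Ot(\rho^2)=\Ot(D)\).
The remainder of \(P\) modulo \(Q\Phi_\ell\) is then
\[
  P_0+Q\cdot\bigl((P-P_0)U\bmod\Phi_\ell\bigr).
\]
This formula uses \(P\) only modulo \(\Phi_\ell\), which the first step supplies.
All degrees are \(O(D)\), so the update takes time \(\Ot(D)\).

After the last prime, \(\deg Q\ge D\). Hence \(P_0\) is the reduction of \(P\)
modulo \(2^K\), and this determines \(P\). There are at most \(\rho\) primes, each
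costing time \(\Ot(D)\), and the workspace is reused from one prime to the next.
\end{proof}

\section{Proof of the main theorem}
\label{sec:proof}

Put \(J=L+137\). For \(C\le X\), the right side of~\eqref{eq:expansion} is then
less than \(2^{-N-1}\). The number of triples \((\alpha,j,k)\) in that formula is
\(O(L^4)\). For one triple, listing \(\cX_\alpha\) and \(B_\alpha\) and evaluating
the functions of Situation~\ref{sit:classes} takes time
\(\Ot(C/\lambda+\lambda C)\), by the counts in Lemma~\ref{lem:sizes}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
First consider the moduli \(c\le\sqrt{XM}\). For each of them,
\(m\mapsto S(m,n;c)\) is the Fourier transform of the function on \(\Z/c\Z\) that
equals \(e(n\bar d/c)\) at units \(d\) and vanishes elsewhere. Computing these
transforms and copying their values into the table takes time
\[
  \sum_{c\le\sqrt{XM}}\Ot(c+M)=\Ot(XM).
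\]

Every other modulus lies in an interval \((C/2,C]\), where \(C=X/2^h\) for some
integer \(h\ge0\) and \(C\ge\sqrt{XM}\). Fix such a \(C\), and take
\[
  \lambda=C/M .
\]
Since \(4\le M\le X\), we have \(1\le\lambda\le C/4\). Also
\(|m|\le M=C/\lambda\) and \(|n|\le X\le C^2/M=\lambda C\). So
Lemma~\ref{lem:expansion} applies to every \(m\) in the table, and it suffices to
compute \(H_{\alpha jk}(m,c)\) for each triple \((\alpha,j,k)\).

By Lemma~\ref{lem:sizes}, \(\#\cX_\alpha\le M\) and \(\#B_\alpha\le4C^2/M\). The
array \(g_{\alpha jk}\) depends on neither \(m\) nor \(c\).
Lemma~\ref{lem:radon}, with \(G=\lceil4C\rceil\), computes
\(\mathcal{R}g_{\alpha jk}(x,c)\) for all \(x\in\cX_\alpha\) and all \(c\le C\) in
time
\[
  \Ot(C^2/M+CM).
\]
For a fixed \(c\), we have
\[
  H_{\alpha jk}(m,c)=\sum_{x\in\cX_\alpha}
  e\Bigl(-\frac{m\bar x_2}{x_1}\Bigr)\,
  f_{\alpha jk}(x)\,\mathcal{R}g_{\alpha jk}(x,c).
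\]
The transposed form of Lemma~\ref{lem:nufft}, with \(s=1\) and the points
\(-\bar x_2/x_1\), computes this for all \(|m|\le M\) in time \(\Ot(M)\). Over all
\(c\le C\) the cost is \(\Ot(CM)\), and the same bound covers the summation
in~\eqref{eq:expansion}.

Since \(M\ge\sqrt X\), we have \(C^2/M\le XM\). There are \(O(\log X)\) values of
\(C\), so the total time is \(\Ot(XM)\). The truncation error and the rounding
error are each less than \(2^{-N-1}\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
For \(c\le X^{3/4}\) we add the terms of \(S(m,n;c)\) directly, in total time
\(\Ot(X^{3/2})\). Every other modulus lies in an interval \((C/2,C]\) with
\(C=X/2^h\ge X^{3/4}\ge8\). Take \(\lambda=1\). Then \(|m|,|n|\le C\), so
Lemma~\ref{lem:expansion} applies.

By Lemma~\ref{lem:sizes}, the sets \(\cX_\alpha\) and \(\cY_\alpha\) satisfy the
hypotheses of Lemma~\ref{lem:inner} with \(D=\lceil4C\rceil\). Apply that lemma to
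\[
  f(x)=e\Bigl(-\frac{m\bar x_2}{x_1}\Bigr)f_{\alpha jk}(x),\qquad
  g=g_{\alpha jk}.
\]
It gives \(H_{\alpha jk}(m,c)\) for all \(c\le C\) in time \(\Ot(C^{3/2})\) and
space \(\Ot(C)\). We treat the triples \((\alpha,j,k)\) and the values of \(C\) one
after another, adding the contributions to~\eqref{eq:expansion} into a single
array indexed by \(c\). The total time is \(\Ot(X^{3/2})\), the space is
\(\Ot(X)\), and the error is bounded as in part (1).
\end{proof}

\begin{thebibliography}{CvD10}

\bibitem[AD96]{AD96}
C.~Anderson and M.~D. Dahleh, \emph{Rapid computation of the discrete Fourier
transform}, SIAM J. Sci. Comput. \textbf{17} (1996), 913--919.

\bibitem[Blu70]{Blu70}
L.~I. Bluestein, \emph{A linear filtering approach to the computation of discrete
Fourier transform}, IEEE Trans. Audio Electroacoust. \textbf{18} (1970),
451--455.

\bibitem[Boo00]{Boo00}
A.~R. Booker, \emph{A test for identifying Fourier coefficients of automorphic
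forms and application to Kloosterman sums}, Experiment. Math. \textbf{9} (2000),
571--581.

\bibitem[BK14]{BK14}
J.~Bourgain and A.~Kontorovich, \emph{On Zaremba's conjecture}, Ann. of Math. (2)
\textbf{180} (2014), 137--196.

\bibitem[Bra56]{Bra56}
R.~N. Bracewell, \emph{Strip integration in radio astronomy}, Austral. J. Phys.
\textbf{9} (1956), 198--217.

\bibitem[Bru18]{Bru18}
P.~Bruin, \emph{On quantum computation of Kloosterman sums}, arXiv preprint, 2018.

\bibitem[CvD10]{CvD10}
A.~M. Childs and W.~van Dam, \emph{Quantum algorithms for algebraic problems},
Rev. Modern Phys. \textbf{82} (2010), 1--52.

\bibitem[DR93]{DR93}
A.~Dutt and V.~Rokhlin, \emph{Fast Fourier transforms for nonequispaced data},
SIAM J. Sci. Comput. \textbf{14} (1993), 1368--1393.

\bibitem[GG13]{vzGG}
J.~von zur Gathen and J.~Gerhard, \emph{Modern computer algebra}, 3rd ed.,
Cambridge University Press, 2013.

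\bibitem[Har14]{Har14}
D.~Harvey, \emph{Counting points on hyperelliptic curves in average polynomial
time}, Ann. of Math. (2) \textbf{179} (2014), 783--803.

\bibitem[Har15]{Har15}
D.~Harvey, \emph{Computing zeta functions of arithmetic schemes}, Proc. Lond.
Math. Soc. (3) \textbf{111} (2015), 1379--1401.

\bibitem[Hei69]{Hei69}
H.~Heilbronn, \emph{On the average length of a class of finite continued
fractions}, Number Theory and Analysis (Papers in Honor of Edmund Landau),
Plenum, 1969, 87--96.

\bibitem[Kat80]{Kat80}
N.~M. Katz, \emph{Sommes exponentielles}, Ast\'erisque \textbf{79}, Soc. Math.
France, 1980.

\bibitem[Kat88]{Kat88}
N.~M. Katz, \emph{Gauss sums, Kloosterman sums, and monodromy groups}, Ann. of
Math. Stud. \textbf{116}, Princeton University Press, 1988.

\bibitem[Klo26]{Klo26}
H.~D. Kloosterman, \emph{On the representation of numbers in the form
\(ax^2+by^2+cz^2+dt^2\)}, Acta Math. \textbf{49} (1926), 407--464.

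\bibitem[MF93]{MF93}
F.~Mat\'u\v{s} and J.~Flusser, \emph{Image representation via a finite Radon
transform}, IEEE Trans. Pattern Anal. Mach. Intell. \textbf{15} (1993),
996--1006.

\bibitem[OS88]{OS88}
A.~M. Odlyzko and A.~Sch\"onhage, \emph{Fast algorithms for multiple evaluations
of the Riemann zeta function}, Trans. Amer. Math. Soc. \textbf{309} (1988),
797--809.

\bibitem[Rad68]{Rad68}
C.~M. Rader, \emph{Discrete Fourier transforms when the number of data samples is
prime}, Proc. IEEE \textbf{56} (1968), 1107--1108.

\bibitem[Wei48]{Wei48}
A.~Weil, \emph{On some exponential sums}, Proc. Nat. Acad. Sci. U.S.A.
\textbf{34} (1948), 204--207.

\end{thebibliography}

\end{document}
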